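\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{note}[thm]{Note}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Hr}{\widetilde{H}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Noncontractibility of subgroup lattices of orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homotopy type of the subgroup lattice is known for finite solvable groups, but for simple groups even contractibility is undecided. We show that the subgroup lattice has nonzero homology for the simple symplectic and orthogonal groups in characteristic $2$. We show the same for the simple orthogonal groups of dimension $m\geq11$ in odd characteristic, provided that the order of the field is not a prime dividing $(m+1)(m+2)$.
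\end{abstract}
\maketitle

\section{Introduction}

Throughout, groups and posets are finite. Write $L(G)$ for the lattice of subgroups of $G$, and $\Lb(G)$ for the poset of proper nontrivial subgroups. Topological terms applied to a poset refer to its order complex.

For solvable groups, the topology is controlled by complements.

\begin{thm}[Kratzer and Th\'evenaz \cite{KT}, Th\'evenaz \cite{Th}]
If $G$ is solvable with a chief series of length $k$, then $\Lb(G)$ is homotopy equivalent to a wedge of $(k-2)$-spheres, one for each chain of complements to the series. It is contractible exactly when $L(G)$ is not a complemented lattice.
\end{thm}

Woodroofe \cite{Wo} explained this count by constructing an $EL$-labeling whose descending chains are the chains of complements. Such methods stop at solvable groups, since Shareshian \cite{Sh} showed that no other group has a shellable subgroup lattice.

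In general, the proper part of a lattice that is not complemented is contractible \cite{BW}. This obstruction is absent for simple groups:

\begin{thm}[Costantini and Zacher \cite{CZ}]
The subgroup lattice of a simple group is complemented.
\end{thm}

So the first thing to ask beyond the solvable case is the following.

\begin{question}\label{q}
Is $\Lb(G)$ noncontractible for every simple group $G$?
\end{question}

The Euler characteristic does not decide this, as the M\"obius number of $PSL_2(7)$ is already zero \cite{Ha}. Shareshian and Woodroofe \cite{SW} used Smith theory to prove that coset posets are never contractible. But a proper nontrivial subgroup of a simple group $G$ has contractible fixed set in $\Lb(G)$, so their argument does not carry over. Shareshian \cite{Sh} found the homotopy type for many minimal simple groups, whose subgroups are all known. Alternating groups are easy (Example \ref{ex:alt}).

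We treat groups of Lie type of unbounded rank, where there is no list even of the maximal subgroups.

\begin{thm}\label{main}
Let $G=P\Omega(V)$, where $V$ is a nondegenerate quadratic space of dimension $m$ over $\F_q$. Suppose that either
\begin{enumerate}
\item $q$ is even and $m\geq7$, or
\item $q$ is odd, $m\geq11$, and $q$ is not a prime dividing $(m+1)(m+2)$.
\end{enumerate}
Then $\Lb(G)$ has nonzero reduced homology over every field, in degree $m-3$, $m-2$ or $m-1$. In particular, $\Lb(G)$ is not contractible.
\end{thm}

For odd $m$, the group in (1) is $Sp_{m-1}(q)$. Thus (1) covers types $B_n$, $C_n$, $D_n$ and ${}^2D_n$ in characteristic $2$, while (2) omits only finitely many fields in each dimension $m\geq 11$. We do not settle Question \ref{q} in full.

The proof follows a sphere, built from reflections, down a flag of subspaces. The center of a hyperplane stabilizer blocks this descent. The main step is to show that the center can be deleted without changing the homotopy type (Proposition \ref{delete}). Over odd prime fields, Weyl groups may fill in the sphere. When they are present, we use them to produce homology instead. For odd $q$ we use a theorem of Guralnick and Saxl that depends on the classification of simple groups.

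\section{Boolean spheres}

Homology has coefficients in a fixed field. We use two standard tools \cite{Qu}. First, comparable poset maps are homotopic. Second, by Quillen's fiber lemma, a poset map is a homotopy equivalence if the preimages of all principal ideals, or of all principal filters, are contractible.

Let $B_k$ be the poset of nonempty proper subsets of $[k]=\{1,\dots,k\}$. It is a $(k-2)$-sphere, so a poset map $\beta:B_k\to P$ gives a class $[\beta]\in\Hr_{k-2}(P)$.

The coefficient of a maximal chain vanishes on boundaries, so a cycle containing a maximal chain is nonzero in homology. (Compare the use of top-dimensional cycles in \cite{AS}.) If $x_1,\dots,x_k$ is an irredundant generating set of $G$, then $\beta(I)=\langle x_i:i\in I\rangle$ embeds $B_k$ in $\Lb(G)$. Hence:

\begin{lem}\label{facet}
If $x_1,\dots,x_k$ generate $G$ irredundantly, and the chain $1<\langle x_1\rangle<\langle x_1,x_2\rangle<\dots<G$ cannot be refined, then $\Hr_{k-2}(\Lb(G))\neq0$.
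\end{lem}

\begin{example}\label{ex:alt}
The $3$-cycles $(1\,2\,i)$ generate $A_n$ irredundantly and give the chain $1<A_3<A_4<\dots<A_n$. So $\Hr_{n-4}(\Lb(A_n))\neq0$.
\end{example}

A \emph{cap} in a poset $P$ is an upward closed subset $U$ with a greatest element $M$. Put $\partial U=P_{\leq M}\setminus U$.

\begin{lem}\label{cap}
\begin{enumerate}
\item Let $U$ be a cap, and let $\beta:B_k\to P$ satisfy $\beta^{-1}(U)=\{[k-1]\}$. If the restriction of $\beta$ to $B_{k-1}$ is nonzero in $\Hr_{k-3}(\partial U)$, then $[\beta]\neq0$.
\item Let $\W$ be a disjoint union of caps $U_i$. If the map $\bigoplus_i\Hr_j(\partial U_i)\to\Hr_j(P\setminus\W)$ is not injective, then $\Hr_{j+1}(P)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
A chain meeting $U$ lies in the cone $P_{\leq M}$. Thus
\[
H_{j+1}(P,P\setminus U)=H_{j+1}(P_{\leq M},\partial U)\cong\Hr_j(\partial U).
\]
In (1), the image of $[\beta]$ here is, up to sign, the class of the restriction. In (2), a chain meets at most one $U_i$, so $H_{j+1}(P,P\setminus\W)\cong\bigoplus_i\Hr_j(\partial U_i)$. Now use the exact sequence of the pair.
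\end{proof}

\section{Flags and reflections}

Let $V$ have dimension $m\geq3$ over $\F_q$, with quadratic form $Q$ and polar form $B$. \emph{Nondegenerate} means that $V^\perp$ has no nonzero singular vector. Then $V^\perp=0$ unless $q$ is even and $m$ is odd. In that case $V^\perp$ is a line and $O(V)=\Omega(V)\cong Sp_{m-1}(q)$.

Put $PO(V)=O(V)/\{\pm1\}$, and write $\tilde H$ for the preimage in $O(V)$ of $H\leq PO(V)$. We call $H$ \emph{reducible} if it stabilizes a subspace other than $0$, $V^\perp$ and $V$. A nonsingular $v\notin V^\perp$ is the \emph{root} of the reflection
\[
r_v(x)=x-B(x,v)Q(v)^{-1}v.
\]
This reflection stabilizes a subspace $W$ exactly when $v\in W$ or $v\in W^\perp$. For $q\geq3$ the reflections generate $O(V)$. The standard facts that we quote about these groups and their geometric maximal subgroups are in \cite{BHR,KL}.

\subsection{Stabilizers of flags}

In this subsection $V^\perp=0$, and $W_1\subset\dots\subset W_m=V$ is a complete flag.

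\begin{lem}\label{basis}
There is a basis with $W_j=\langle b_1,\dots,b_j\rangle$ for all $j$, such that $V$ is an orthogonal direct sum of lines $\langle b_i\rangle$ and planes $\langle b_i,b_j\rangle$. In each plane, $i<j$ and $B(b_i,b_i)=0$.
\end{lem}

\begin{proof}
Start with any basis adapted to the flag. Take $j$ least with $B(W_j,W_j)\neq0$, and then $i$ least with $B(b_i,b_j)\neq0$. The line or plane $\langle b_i,b_j\rangle$ is nondegenerate. By minimality, projecting any other $b_l$ to its orthogonal complement changes $b_l$ only by earlier basis vectors. Repeat in the complement.
\end{proof}

\begin{lem}\label{stab}
\begin{enumerate}
\item If $q\geq3$ and $m\geq7$, the flag has nontrivial stabilizer in $P\Omega(V)$.
\item Suppose $W_1=\langle e\rangle$ is nonsingular. If $m=3$, assume that $e^\perp$ is anisotropic. If $q=2$, assume that $V$ has plus type and that $W_2$ is spanned by nonsingular vectors. Then the stabilizer of the flag in $O(V)$ strictly contains $\langle-1,r_e\rangle$.
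\end{enumerate}
\end{lem}

\begin{proof}
Use the decomposition of Lemma \ref{basis}. If $q$ is odd, we may change sign independently on each summand. In (1) there are at least four summands, and $|O(V):\Omega(V)|=4$. In (2) the line $\langle e\rangle$ is a summand, and there are at least three. Both claims follow.

If $q$ is even, there are $m/2$ summands, all planes. For $q\geq4$ each has a nontrivial isometry fixing $\langle b_i\rangle$: a reflection if $b_i$ is nonsingular, and a torus element otherwise. Both claims follow again.

Let $q=2$. We are done if some plane other than the one containing $b_1=e$ has nonsingular first vector, so assume not. Suppose two planes $\langle b_i,b_j\rangle$ and $\langle b_{i'},b_{j'}\rangle$ have $i<j'$ and $i'<j$. We may take $u=b_{i'}$ to be singular. With $v=b_i$, the isometry
\[
x\mapsto x+B(x,u)v+B(x,v)u+Q(v)B(x,u)u
\]
stabilizes the flag, and is neither $1$ nor $r_e$. If there are no two such planes, the summands are $\langle b_1,b_2\rangle,\langle b_3,b_4\rangle,\dots$. All but the first are hyperbolic, so $W_2$ is also hyperbolic. But then $W_2$ has only one nonsingular vector, contrary to assumption.
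\end{proof}

Let $\Delta(V)$ be the complex of flags of proper nonzero subspaces. By the Solomon--Tits theorem, its only reduced homology is $\St(V)=\Hr_{m-2}(\Delta(V))$. This space has dimension $q^{m(m-1)/2}$ and is spanned by the \emph{apartments} $[v_1,\dots,v_m]$ of bases of $V$.

Suppose $q\geq3$ and $m\geq7$, and let $G=P\Omega(V)$. By Lemma \ref{stab}(1), sending a nonempty flag $\sigma$ to its stabilizer $G_\sigma$ defines a map
\[
\iota:\Delta(V)\to\Lb(G)
\]
on the barycentric subdivision. Write $[V,g]=(g-1)V$.

\begin{lem}\label{building}
Let $\beta$ be a poset map from $B_k$ to the nontrivial subgroups of $PO(V)$. Let $\gamma$ be a poset map from $B_k$ to the proper nonzero subspaces of $V$. Suppose that each $\beta(I)$ is generated by images of isometries $g$ with $[V,g]\subseteq\gamma(I)$. Then $\beta$ is homotopic to $\iota\gamma$ through reducible subgroups, each containing some $\beta(I)$ or some nontrivial subgroup of $G$.
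\end{lem}

\begin{proof}
An isometry $g$ stabilizes every subspace containing $[V,g]$. So for each nonempty chain $\sigma$ in $B_k$ we have
\[
\beta(\min\sigma)\leq PO(V)_{\gamma(\sigma)}\geq G_{\gamma(\sigma)}.
\]
All three terms are order-reversing in $\sigma$.
\end{proof}

\subsection{Large subgroups}

From here through Section 4, $q\geq3$. The \emph{trace field} of a linear group is the field generated by its traces.

For $q$ even, call $H\leq PO(V)$ \emph{large} if it contains $\Omega(V)$. For $q$ odd, an \emph{odd rotation} is an isometry $g\neq1$ of odd order with $\dim[V,g]\leq2$. Let $E(H)$ be the group generated by the odd rotations in $\tilde H$. Call $H$ \emph{large} if $E(H)$ is absolutely irreducible with trace field $\F_q$. In both cases, overgroups of large subgroups are large, and reducible subgroups are not large. Define
\[
P(V)=\{H\leq PO(V): H\neq1\text{ and $H$ is not large}\}.
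\]

Suppose $V^\perp=0$, and let $R\leq O(V)$ be absolutely irreducible with trace field $k$. By the theorems of Burnside and Wedderburn, the $k$-span $kR$ is $\operatorname{End}_k(V_0)$ for a $k$-form $V_0$ of $V$. The invariant bilinear form is unique up to a scalar, so after rescaling it is $k$-valued on $V_0$. If $R$ is generated by reflections, then $V_0$ is spanned by roots, and $Q$ is also $k$-valued on $V_0$. By the Skolem--Noether theorem, any $g\in O(V)$ normalizing $kR$ has the form
\begin{equation}\label{norm}
g=\lambda a,\qquad a\in kR,\quad\lambda^2\in k.
\end{equation}
Here $\lambda^{-2}$ is the multiplier of the similarity $a$. In particular, $g\in kR$ if $g$ has odd order or if $q$ is even.

\begin{lem}\label{refl}
Suppose $V^\perp=0$. Let $R\leq O(V)$ be absolutely irreducible, generated by reflections, and with trace field $\F_q$. Then its image in $PO(V)$ is large.
\end{lem}

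\begin{proof}
For $q$ even we use the orthogonal case of Kantor's classification of transvection groups \cite[Theorem II]{Ka}. It says that an irreducible subgroup of $O(V)$ generated by reflections is conjugate in $GL(V)$ to $O^\pm_m(q_0)$ for a subfield $\F_{q_0}$, or to a symmetric group in $GL_m(2)$. So $R=O(V)$.

Let $q$ be odd, and work over the algebraic closure. Let $E$ be generated by the odd rotations in $R$. Suppose that $R$ permutes the summands of a nontrivial direct decomposition. Some reflection moves a summand, so the summands are lines and $R$ induces $S_m$ on them. A suitable power of a product of two reflections is then an odd rotation inducing a $3$-cycle. So $E$ moves the summands of every such decomposition.

Since $2$-groups are monomial, $R$ is not a $2$-group. By the Baer--Suzuki theorem, some two reflections in $R$ do not generate a $2$-group. Hence $E$ is nontrivial, and so not scalar. By the previous paragraph, $E$ has a single homogeneous component. Clifford's theorem then gives an $R$-invariant tensor decomposition $V=Y\otimes Y'$ with $Y$ an irreducible $E$-module. A reflection is not a tensor product of two maps on spaces of dimension at least $2$. So $E$ is irreducible.

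Finally, let $k$ be the trace field of $E$. Write a reflection of $R$ as $\lambda a$ with $a\in kE$. Then $\lambda^{-1}$ is the only repeated eigenvalue of $a$, so $\lambda\in k$. Thus $R\subseteq kE$ and $k=\F_q$.
\end{proof}

In particular, $PO(V)$ is always large.

\section{Projecting onto a hyperplane}

Let $V'$ be a nondegenerate hyperplane of $V$, and let $\langle e\rangle=V'^\perp$. Let $M$ be the stabilizer of $V'$ in $PO(V)$. Restriction gives a surjection $\pi:M\to PO(V')$. Its kernel $Z$ is trivial if $q$ is even and $m$ is odd. Otherwise $Z$ has order $2$ and is generated by $r_e$.

\begin{lem}\label{iscap}
If $m\geq4$, then $U=\{H\leq M:\pi(H)\text{ is large}\}$ is a cap in $P(V)$.
\end{lem}

\begin{proof}
Let $H\in U$ and $H\leq K\not\leq M$. We must show that $K$ is large.

Let $q$ be odd. An odd rotation of $V'$ belonging to $\pi(H)$, extended by the identity on $e$, lies in $\tilde H$, because it has odd order. So $E(K)$ has trace field $\F_q$. Moreover, its only possible proper nonzero submodules over the algebraic closure are $V'$ and $\langle e\rangle$. If either is a submodule, then $K$ stabilizes it, since $K$ normalizes $E(K)$. So $K$ is large.

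Let $q$ and $m$ be even. Then $M=Z\times S$, where $S=M\cap\Omega(V)\cong Sp_{m-2}(q)$ is simple and is maximal in $\Omega(V)$. Thus $S\leq H$, and $M$ is the normalizer of $S$. It follows that $K\cap\Omega(V)\neq S$, so $K\geq\Omega(V)$.

Let $q$ be even and $m$ odd. Then $M\cong O(V')$ is maximal in the simple group $O(V)$. It acts on the complements to $V^\perp$ as it does on the vectors of $V'$. Each such vector is fixed by a reflection, so $\Omega(V')$ and $M$ have the same orbits. The $K$-orbit of $V'$ is therefore invariant under $\langle K,M\rangle=O(V)$. Hence $|O(V):K|=|M:K\cap M|\leq2$, and $K=O(V)$.
\end{proof}

The map $\pi$ sends every element of $\partial U$ except $Z$ into $P(V')$. We next remove $Z$. For $q=2^f$, say that an even-dimensional space is \emph{favorable} if it has plus type and $f$ is odd, or minus type and $f$ is even. A favorable space has no $\F_2$-form of minus type.

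\begin{prop}\label{delete}
Suppose $Z\neq1$. If $q$ is even, assume that $V$ is favorable. If $m=3$, assume that $V'$ is anisotropic. Then $X=P(V)_{>Z}$ is contractible. Hence the inclusion of $P(V)\setminus\{Z\}$ in $P(V)$ is a homotopy equivalence.
\end{prop}

\begin{proof}
For $H>Z$, let $\Phi(H)$ be the $\tilde H$-orbit of $e$, and let $W(H)$ be its span. Put
\[
\R=\{H>Z:W(H)\neq V\}\subseteq X.
\]

Let $K>Z$ satisfy $W(K)=V$. A \emph{flat} of $K$ is a proper subspace that contains $e$ and is spanned by vectors of $\Phi(K)$. Call $K$ \emph{ample} if every maximal chain of flats has stabilizer in $K$ strictly larger than $Z$.

\emph{Step 1. If $K$ is ample, then $\R_{\leq K}$ is contractible.}
Send each nonempty chain of flats to its stabilizer in $K$. This is an order-reversing map to $\R_{\leq K}$. The preimage of the filter above $H$ consists of the chains of $H$-invariant flats. Among these flats $W(H)$ is least, so the preimage is contractible. Thus $\R_{\leq K}$ is homotopy equivalent to the poset of flats, which has least element $\langle e\rangle$.

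\emph{Step 2. Finding ample subgroups.}
Join two vectors of $\Phi(K)$ when they are not orthogonal. A maximal chain of flats is the flag of a basis $e=u_1,\dots,u_m$ taken from $\Phi(K)$. If $\Phi(K)$ is disconnected, let $u_j$ be the first basis vector outside the component of $e$. Then $r_{u_j}$ lies in $\tilde K$ and stabilizes the flag. So $K$ is ample. In this case put $\hat K=K$.

If $\Phi(K)$ is connected, then $R=\langle r_u:u\in\Phi(K)\rangle$ is absolutely irreducible and normal in $\tilde K$. Let $k$ be its trace field and $V_0$ the associated $k$-form. The group $O(V_0)=kR\cap O(V)$ is normalized by $\tilde K$. Let $\hat K$ be the image of $\tilde K\,O(V_0)$.

Every $\hat K$-conjugate of $r_e$ lies in $O(V_0)$, so the flats of $\hat K$ are spanned by nonsingular vectors of $V_0$. If $k=\F_2$, then $V_0$ has plus type because $V$ is favorable. Lemma \ref{stab}(2), applied to $V_0$, now shows that $\hat K$ is ample. The same lemma shows that $PO(V)$ is ample. So $\R$ is contractible by Step 1.

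\emph{Step 3. Retracting $X$.}
Let $K\in X\setminus\R$ have $\Phi(K)$ connected. Then $k\neq\F_q$ by Lemma \ref{refl}, and so $\hat K$ is not large by \eqref{norm}. Setting $\hat H=H$ for $H\in\R$, we obtain a map $H\mapsto\hat H$ from $X$ to itself, with $H\leq\hat H$.

This map preserves order. Indeed, if $\Phi(K)$ is spanning and connected, then the same holds for every overgroup of $K$, and the algebra $kR$ grows with $K$. Thus $X$ is homotopy equivalent to the image $\hat X$. The inclusion $\R\to\hat X$ has contractible fibers $\R_{\leq\hat K}$, by Steps 1 and 2. Hence $X\simeq\R$ is contractible.

The last assertion follows because $X$ is the link of $Z$ in $P(V)$.
\end{proof}

\subsection{The reflection sphere}

Choose nondegenerate subspaces
\[
V_2\subset V_3\subset\dots\subset V_{m-1}=V'\subset V_m=V
\]
with $\dim V_j=j$ and $V_2$ anisotropic. For $q$ even, require $V_j$ to be favorable whenever $j$ is even and $4\leq j<m$. This is possible because an odd-dimensional space has hyperplanes of both types.

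Choose a basis $v_1,v_2$ of $V_2$. For $j\geq3$, choose a nonsingular $v_j\in V_j$ lying neither in $V_{j-1}$ nor in $V_{j-1}^\perp$. For $I\in B_m$, let $V_I=\langle v_i:i\in I\rangle$, and let $\beta(I)\leq PO(V)$ be generated by all reflections with roots in $V_I$. This subgroup stabilizes $V_I$ and is not contained in $Z$. So we have a poset map
\[
\beta:B_m\to P(V)\setminus\{Z\}.
\]

\begin{thm}\label{sphere}
For a suitable choice of $v_1$ and $v_2$, the class $[\beta]$ is nonzero in $\Hr_{m-2}(P(V)\setminus\{Z\})$. It is also nonzero in $\Hr_{m-2}(P(V))$ if $q$ is odd, $m$ is odd, or $V$ is favorable.
\end{thm}

\begin{proof}
The second assertion follows from the first and Proposition \ref{delete}. We prove the first by induction on $m$.

Let $m\geq4$, and let $U$ be the cap of Lemma \ref{iscap}. If $m\in I$, then $\beta(I)\not\leq M$. If $I\subsetneq[m-1]$, then $\pi\beta(I)$ is reducible, while $\pi\beta([m-1])=PO(V')$. So $\beta^{-1}(U)=\{[m-1]\}$. The map $\pi:\partial U\setminus\{Z\}\to P(V')$ carries the restriction of $\beta$ to the corresponding sphere for $V'$, which is nonzero by induction. Now apply Lemma \ref{cap}(1).

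It remains to treat $m=3$, where $PO(V)\cong PGL_2(q)$. Here $M$ is dihedral, with cyclic subgroup $T\geq Z$ of order $q+1$. The elements of $M\setminus T$ are the reflections with roots in $V_2$. Let
\[
Y=\{K\in P(V):K\cap T\not\leq Z\},
\]
which is upward closed.

Suppose $K\in Y$ and $K\not\leq M$. Then $K$ is not cyclic or dihedral, and does not lie in a Borel subgroup. We apply Dickson's list of subgroups \cite[II.8.27]{Hu}.
\begin{itemize}
\item If $q$ is even, then $K\cong SL_2(k)$ for a proper subfield $k\neq\F_2$. Put $K^+=K$.
\item If $q$ is odd, then $K$ is $A_4$, $S_4$, $A_5$, $PSL_2(q_0)$ or $PGL_2(q_0)$. Regard $K$ as a subgroup of $SO(V)$. In each case $E(K)$ is absolutely irreducible and has the same trace field $k$ as $K$, so $k\neq\F_q$. Put $K^+=kK\cap SO(V)$.
\end{itemize}
Thus $K\leq K^+\cong PGL_2(k)$, and $K\mapsto K^+$ preserves order. The group $K^+\cap M$ is dihedral, and $|K^+\cap T|$ divides $|k|^2-1$.

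Let $T_0\leq T$ be generated by $Z$ and all the groups $K^+\cap T$. If $q$ is prime or $q=8$, then there is no such $K$, and $T_0=Z$. Otherwise, Zsigmondy's theorem gives an odd prime dividing $q+1$ but none of the numbers $|k|^2-1$. In either case $T_0\neq T$. Choose $v_1,v_2$ with $r_{v_2}\notin r_{v_1}T_0$, and let $\varphi$ be the indicator function of the coset $r_{v_1}T_0$.

Define a $1$-cochain $c$ on $P(V)\setminus\{Z\}$ as follows. Set $c(H<K)=0$ unless $H\notin Y$ and $K\in Y$. In that case set $c(H<K)=\varphi(s)$, where
\[
s\in H\setminus T\ \text{ if }K\leq M,\qquad
s\in(K^+\cap M)\setminus T\ \text{ if }K\not\leq M.
\]
Such an $s$ exists because $H\neq1,Z$, and it is unique modulo $T_0$.

Consider a chain $H<H'<K$. If only $K$ lies in $Y$, then one $s$ serves for both $H<K$ and $H'<K$. If only $H'$ and $K$ lie in $Y$, then one $s$ serves for both $H<H'$ and $H<K$. In the other cases $c$ vanishes on all three edges. So $c$ is a cocycle.

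An element of $T\setminus Z$ stabilizes no plane except $V_2$. So $\beta(\{1,2\})=M$ is the only value of $\beta$ in $Y$. Hence $c$ takes the value $\pm(\varphi(r_{v_1})-\varphi(r_{v_2}))=\pm1$ on $[\beta]$.
\end{proof}

\section{The homology of $L(G)$}

We now prove Theorem \ref{main}. Let $G=P\Omega(V)$.

\subsection{Even characteristic}

First let $q\geq4$. If $m$ is odd, then $P(V)=\Lb(G)$, and Theorem \ref{sphere} finishes the proof. (This includes $Sp_2(q)$ and $Sp_4(q)$.) If $m$ is even, then $Z\not\leq G$, so $\Lb(G)\subseteq P(V)\setminus\{Z\}$. By Lemma \ref{building}, the nonzero class $[\beta]$ comes from $\Hr_{m-2}(\Lb(G))$.

For $q=2$ we use Lemma \ref{facet}. Start with $O_4^-(2)\cong S_5$, acting on $V_4$. Let $v_1,\dots,v_4$ be the roots of the transpositions $(0\,i)$; they form a basis. Given $V_j$ of minus type, let $V_{j+2}=V_j\perp\langle a,b\rangle$ for a hyperbolic pair $a,b$, and put
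\[
v_{j+1}=v_1+a,\qquad v_{j+2}=v_1+b.
\]
Adjoining these two reflections in turn gives
\[
O^-_j(2)<2^j\rtimes O^-_j(2)<O^-_{j+2}(2).
\]
The middle group is the stabilizer of $a$. It is maximal in the last group, and its normal subgroup $2^j$ is an irreducible module. So neither step can be refined, and the same holds with $\Omega$ in place of $O$.

As $O^-_{m-1}(2)$ is maximal in $Sp_{m-1}(2)$, one more reflection gives an unrefinable chain in the symplectic group. For $\Omega^-_m(2)$, use the elements $r_{v_1}r_{v_i}$ with $2\leq i\leq m$, whose chain begins $1<A_3<A_4<A_5$. Both generating sets are irredundant, because the $v_i$ are linearly independent.

For $\Omega^+_{2n}(2)$, use the root elements $x_{\alpha_1},x_{-\alpha_1},\dots,x_{\alpha_n},x_{-\alpha_n}$, where the simple roots $\alpha_1,\dots,\alpha_{n-1}$ form a path of type $A_{n-1}$. Omitting any one of these elements leaves us inside a proper parabolic subgroup. The chain passes alternately through Levi subgroups and maximal parabolic subgroups of them. The unipotent radicals are natural modules, or at the last step an exterior square, so they are irreducible. Thus Lemma \ref{facet} applies. This proves Theorem \ref{main}(1).

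\subsection{Odd characteristic}

Now let $q$ be a power of the odd prime $p$, and let $m\geq11$. We need the following result.

\begin{thm}[Guralnick and Saxl {\cite[Theorem 7.1]{GS}}]\label{GS}
Let $m\geq11$, and let $E<GL_m(\overline{\F}_p)$ be finite, irreducible, primitive, and preserve no tensor decomposition. Suppose that some nonscalar element of $E$ has an eigenspace of codimension at most $2$. Then $E$ contains a normal subgroup that is either a classical quasisimple group on its natural module, or an alternating group on its fully deleted permutation module.
\end{thm}

\begin{lem}\label{list}
If $H<G$ is large, then $q=p$, and $E=E(H)$ is one of the following.
\begin{enumerate}
\item[(a)] $D\rtimes A_m$, where $A_m$ permutes an orthogonal basis of vectors of equal norm, and $D$ is the group of even sign changes.
\item[(b)] $A_{m+1}$ (with $p\nmid m+1$) or $A_{m+2}$ (with $p\mid m+2$), on its fully deleted permutation module.
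\end{enumerate}
\end{lem}

\begin{proof}
Work over the algebraic closure. An odd rotation cannot permute tensor factors nontrivially. If it preserves $Y\otimes Y'$ with $2\leq\dim Y\leq\dim Y'$, then it is scalar on $Y$. Since $E$ is irreducible and generated by odd rotations, it preserves no tensor decomposition.

If $E$ is primitive, apply Theorem \ref{GS}. In the classical case $E$ has a normal subgroup $\Omega_m^\epsilon(k)$. Then \eqref{norm} forces $k=\F_q$, so $H=G$, a contradiction. In the alternating case we get (b), since $E$ is generated by elements of odd order.

If $E$ is imprimitive, some odd rotation moves a summand. So the summands are lines, and $E$ induces on them a transitive group generated by $3$-cycles, namely $A_m$. The kernel of this action is not scalar. (Otherwise a line stabilizer in $E'$ would be perfect, so $V$ would be a permutation module for $E'$, and $E$ would be reducible.) As $A_m$ is primitive, the lines are the weight spaces of the kernel.

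The form pairs these weight spaces equivariantly, so it pairs each with itself. Hence the weights take values $\pm1$, and the lines are mutually orthogonal and defined over $\F_q$. So $E$ is generated by signed $3$-cycles of order $3$, and $E\leq D\rtimes A_m$. The only nonscalar $A_m$-invariant subgroup of $D$ is $D$, which gives (a).

In both (a) and (b) the trace field is $\F_p$, so $q=p$.
\end{proof}

Let $\W$ be the set of proper large subgroups of $G$. If $\W$ is empty, then $\Lb(G)\subseteq P(V)$. In that case Theorem \ref{sphere} and Lemma \ref{building} give $\Hr_{m-2}(\Lb(G))\neq0$. By Lemma \ref{list}, this settles every $q$ that is not prime.

\subsection{Prime fields}

Call an apartment \emph{decomposable} if its basis splits into two nonempty, mutually orthogonal sets. For a nondegenerate space $W\neq0$, let $d(W)$ be the codimension in $\St(W)$ of the span of the decomposable apartments. The proof of the next lemma adapts the classical argument that a connected commutative Hopf algebra in characteristic $0$ is free \cite{MM}.

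\begin{lem}\label{count}
If $q$ and $m$ are odd, then $d(V)=|PO(V)|/m$.
\end{lem}

\begin{proof}
For each nondegenerate $W\neq0$, choose a complement $J(W)$ in $\St(W)$ to the span of the decomposable apartments. Concatenation of bases gives the usual product on Steinberg modules (see \cite{MNP}). We get a map
\[
\bigoplus J(Y_1)\otimes\dots\otimes J(Y_l)\to\St(V),
\]
where the sum is over unordered decompositions $V=Y_1\perp\dots\perp Y_l$ with $l\geq1$. It is onto, by induction on dimension.

Suppose it has a nonzero kernel element. Among the decompositions occurring in that element, choose $W_1\perp\dots\perp W_k$ with $k$ least. Taking the link at the flag $F_j=W_1+\dots+W_j$ gives a map $\St(V)\to\bigotimes_j\St(W_j)$. It kills an apartment unless each $F_j$ is spanned by basis vectors, and otherwise gives the induced apartments, up to sign. Follow this map by projection to $\bigotimes_jJ(W_j)$.

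The term indexed by $\{Y_i\}$ can survive the link only if each $F_j$, and hence each $W_j$, is the sum of its intersections with the $Y_i$. It can then survive the projection only if each $W_j$ lies in a single $Y_i$. Since $l\geq k$, this forces $\{Y_i\}=\{W_j\}$. That term is preserved up to sign, a contradiction. So our map is an isomorphism.

By Witt's theorem and the exponential formula,
\[
1+\sum_W\frac{\dim\St(W)}{|O(W)|}x^{\dim W}=\exp\sum_W\frac{d(W)}{|O(W)|}x^{\dim W},
\]
summed over isometry classes of nonzero nondegenerate spaces. The order formulas for $O(W)$ show that the coefficients of $x^{2n}$ and $x^{2n+1}$ on the left both equal $\prod_{i=1}^n(1-q^{-2i})^{-1}$. So the left side is $1+x$ times an even series. The coefficient of $x^m$ in its logarithm is therefore $1/m$. There are two isometry classes in dimension $m$, and they are similar. Thus $2d(V)/|O(V)|=1/m$.
\end{proof}

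We may now assume that $q=p$ does not divide $(m+1)(m+2)$, and that $\W\neq\emptyset$. No group in Lemma \ref{list} then properly contains another. So $\W$ is the disjoint union of the caps
\[
U_E=\{H<G:E(H)=E\},
\]
where $U_E$ has greatest element $K_E=N_G(E)$. Each $E$ comes with a symmetric group in $O(V)$ whose transpositions are reflections: $S_m$ in case (a), and $S_{m+1}$ in case (b). The normalizer of $E$ in $O(V)$ is the signed permutation group in case (a), and $\{\pm1\}\times S_{m+1}$ in case (b).

\medskip
\emph{Case 1. For some $E$, the images of these transpositions are not in $G$.}
Take the $3$-cycles $(1\,2\,i)$ in $E$. In case (a), take also the sign change on the first two coordinates. These $m-1$ elements generate $E$. For each proper subset $I$ of them, the spaces $[V,g]$ with $g\in I$ span a proper subspace $\gamma(I)$. So the generating set is irredundant, and it defines an embedding $\beta:B_{m-1}\to\partial U_E$.

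The image of $\beta$ contains the chain $A_3<\dots<A_m$, which we claim is maximal in $\partial U_E$. In case (b) this holds because $K_E=A_{m+1}$. In case (a), let $A_m<H\leq K_E$. If $\tilde H$ has a nonscalar diagonal element, then it contains $D$, and $H\in U_E$. Otherwise $H$ normalizes $A_m$, and so is the image of $S_m$. This is excluded in Case 1.

Thus $[\beta]\neq0$ in $\Hr_{m-3}(\partial U_E)$. By Lemma \ref{building}, its image in $\Lb(G)\setminus\W$ factors through $\Hr_{m-3}(\Delta(V))=0$. Lemma \ref{cap}(2) gives $\Hr_{m-2}(\Lb(G))\neq0$.

\medskip
\emph{Case 2. For every $E$, the images of the transpositions are in $G$.}
Then $m$ is odd, by determinants. All nondegenerate spaces of dimension $m$ are similar, and $p\nmid m+1$, so both types of $E$ occur. In each case $K_E$ is the full normalizer of $E$ in $PO(V)$. Thus $E$ has $|PO(V)|/|K_E|$ conjugates under $PO(V)$.

In case (b), $K_E$ is the symmetric group on $\{0,\dots,m\}$. For each ordering $w=(0,w_1,\dots,w_m)$, the $m$ transpositions of adjacent entries give a sphere $\beta_w:B_m\to\partial U_E$. The symmetric groups on the proper initial segments of $w$ form a maximal chain of $\partial U_E$. This chain occurs in $\beta_{w'}$ exactly when $w'=w$. So we have $m!=|K_E|/(m+1)$ independent classes in $\Hr_{m-2}(\partial U_E)$.

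In case (a), $K_E=D\rtimes S_m$. The complement $S_m$ is maximal and has $2^{m-1}$ conjugates. Choose one of these and an ordering $w=(1,w_2,\dots,w_m)$. Take the $m-1$ transpositions of adjacent entries in the chosen complement, together with the sign change on coordinate $w_m$. The resulting sphere contains no other complement. So the same argument with initial segments gives $2^{m-1}(m-1)!=|K_E|/m$ independent classes.

Summing over $E$, we obtain a subspace of $\bigoplus_E\Hr_{m-2}(\partial U_E)$ of dimension at least
\[
|PO(V)|\left(\frac1m+\frac1{m+1}\right).
\]
Each of our spheres is generated by reflections whose roots form a basis of $V$. By Lemma \ref{building}, this subspace maps into the image of
\[
\iota_*:\St(V)\to\Hr_{m-2}(\Lb(G)\setminus\W).
\]

We claim that $\iota_*$ kills decomposable apartments. Suppose the basis splits along $V=Y_1\perp Y_2$, and let $C$ be the stabilizer of $Y_1$ in $G$. A flag $\sigma$ of the apartment is determined by the subspaces that it cuts out in $Y_1$ and $Y_2$. Applying Lemma \ref{basis} in each $Y_i$ gives at least $m/2$ independent sign changes that stabilize both $\sigma$ and $Y_1$. So $C_\sigma\neq1$, and $G_\sigma\geq C_\sigma\leq C$ is a null-homotopy through reducible subgroups.

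By Lemma \ref{count}, the image of $\iota_*$ therefore has dimension at most $|PO(V)|/m$. So the map in Lemma \ref{cap}(2) is not injective, and $\Hr_{m-1}(\Lb(G))\neq0$. This completes the proof of Theorem \ref{main}. \qed

\begin{note}
The hypothesis $p\nmid m+1$ was used only in Case 2, so it may be dropped when $m$ is even. In Case 2 without the groups of type (b), our two dimension bounds are equal, and the argument gives no conclusion.
\end{note}

\begin{thebibliography}{99}

\bibitem{AS} M. Aschbacher and S. D. Smith, \emph{On Quillen's conjecture for the $p$-groups complex}, Ann. of Math. \textbf{137} (1993), 473--529.

\bibitem{BW} A. Bj\"orner and J. W. Walker, \emph{A homotopy complementation formula for partially ordered sets}, European J. Combin. \textbf{4} (1983), 11--19.

\bibitem{BHR} J. N. Bray, D. F. Holt, and C. M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, Cambridge Univ. Press, 2013.

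\bibitem{CZ} M. Costantini and G. Zacher, \emph{The finite simple groups have complemented subgroup lattices}, Pacific J. Math. \textbf{213} (2004), 245--251.

\bibitem{GS} R. M. Guralnick and J. Saxl, \emph{Generation of finite almost simple groups by conjugates}, J. Algebra \textbf{268} (2003), 519--571.

\bibitem{Ha} P. Hall, \emph{The Eulerian functions of a group}, Quart. J. Math. \textbf{7} (1936), 134--151.

\bibitem{Hu} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Ka} W. M. Kantor, \emph{Subgroups of classical groups generated by long root elements}, Trans. Amer. Math. Soc. \textbf{248} (1979), 347--379.

\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge Univ. Press, 1990.

\bibitem{KT} C. Kratzer and J. Th\'evenaz, \emph{Type d'homotopie des treillis et treillis des sous-groupes d'un groupe fini}, Comment. Math. Helv. \textbf{60} (1985), 85--106.

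\bibitem{MNP} J. Miller, R. Nagpal, and P. Patzt, \emph{Stability in the high-dimensional cohomology of congruence subgroups}, Compos. Math. \textbf{156} (2020), 822--861.

\bibitem{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem{Qu} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{Sh} J. Shareshian, \emph{On the shellability of the order complex of the subgroup lattice of a finite group}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2689--2703.

\bibitem{SW} J. Shareshian and R. Woodroofe, \emph{Order complexes of coset posets of finite groups are not contractible}, Adv. Math. \textbf{291} (2016), 758--773.

\bibitem{Th} J. Th\'evenaz, \emph{The top homology of the lattice of subgroups of a soluble group}, Discrete Math. \textbf{55} (1985), 291--303.

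\bibitem{Wo} R. Woodroofe, \emph{An $EL$-labeling of the subgroup lattice}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3795--3801.

\end{thebibliography}

\end{document}
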